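\documentclass{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.6cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\hopf}{\mathcal{H}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\diff}{\mathcal{D}}
\newcommand{\refl}{\mathcal{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\Sigma}
\newcommand{\ptl}{\partial}\newcommand{\ga}{\gamma}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
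\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Volume of Hopf fibrations]{Hopf fibrations do not minimize volume \\ beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The volume of a foliation is the volume of its tangent plane field, seen as a submanifold of the Grassmann bundle. Gluck and Ziller \cite{gz} proved that the Hopf fibration of $\sph^3$ has least volume among the one-dimensional foliations of $\sph^3$. We show that this is the only volume-minimizing Hopf fibration: all the others are isotopic to smooth fibrations of smaller volume. This is new for the quaternionic and octonionic fibrations, including $\sph^7\to\sph^4$ and $\sph^{15}\to\sph^8$. We also determine the infimum of the volume of three-dimensional foliations of $\sph^{4l+3}$ up to a factor independent of $l$. The main step is to prove that a foliation with trivial tangent bundle and large enough codimension can be concentrated at a point with no cost in volume.
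\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A $k$-dimensional foliation of a Riemannian manifold defines a section of the bundle of tangent $k$-planes. The volume of this section measures how far the leaves are from being parallel. Gluck and Ziller \cite{gz} proposed to look for the foliations of least volume on round spheres, where the obvious candidates are the Hopf fibrations
\[
\sph^1\to\sph^{2l+1}\to\mathbb{CP}^l,\qquad \sph^3\to\sph^{4l+3}\to\mathbb{HP}^l,\qquad \sph^7\to\sph^{15}\to\sph^8.
\]
In this paper we decide which of them are minimizers.

For circle fibrations the answer is known. A calibration shows that the Hopf fibration of $\sph^3$ is minimizing \cite{gz}. By the work of Johnson \cite{johnson} and Pedersen \cite{pedersen} this fails in higher dimensions, see also the stability analysis of Borrelli and Gil-Medrano \cite{bgm}. Pedersen's competitors approximate a vector field with a single singular point. Less is known when the leaves have higher dimension. Gil-Medrano, Gonz\'alez-D\'avila and Vanhecke \cite{ggv} proved that the quaternionic Hopf fibrations are critical points of the volume. Brito and Johnson \cite{bj} extended the calibration of \cite{gz}, and found singular foliations of $\sph^{4l+3}$ by $3$-spheres, and of $\sph^{15}$ by $7$-spheres, which minimize volume in their relative homology classes. This gives lower bounds for smooth foliations. To our knowledge it has remained open whether the theorem of Gluck and Ziller extends to the quaternionic and octonionic fibrations, and in particular to its two closest analogues $\sph^7\to\sph^4$ and $\sph^{15}\to\sph^8$.

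We prove in Theorem~\ref{th:main} that it never does: \emph{every Hopf fibration other than $\sph^3\to\sph^2$ is isotopic to a smooth fibration of smaller volume}. In units of the volume of the sphere, the Hopf fibration of $\sph^7$ by $3$-spheres has volume $16$, and we find competitors below $12.75$. For the fibration of $\sph^{15}$ by $7$-spheres the corresponding numbers are $4096$ and $3620$. In Theorem~\ref{th:order} we show that the infimum of the volume of three-dimensional foliations of $\sph^n$, $n=4l+3$, lies between $4/5$ and $19$ times the volume of $\sph^{n-3}$. So the Hopf fibration exceeds it by an exponentially large factor.

Let us explain the method. Conformal dilations of $\sph^n$ push any foliation towards a \emph{parallel foliation} $\pp$, which has one singular point and is Pedersen's example when $k=1$. In the limit one pays the volume of $\pp$ plus a defect, namely the $n$-dimensional area of the Euclidean Gauss map of the foliation in stereographic coordinates. For $k=1$ this defect vanishes, because the Gauss map takes values in $\mathbb{RP}^{n-1}$. For $k>1$ the Grassmannian is larger and the defect is the main obstacle. On $\sph^{15}$ we can estimate it directly. On $\sph^7$ it is too large, and small conformal deformations increase the volume as well, see Remarks~\ref{re:final}.

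We overcome this difficulty in Theorem~\ref{th:parallel}, which removes the defect for any foliation with trivial tangent bundle and codimension at least $\max\{k,3\}$. The Gauss map of such a foliation is homotopic to a map that avoids all Schubert cells of codimension at least $n$. We show that the same avoidance can be achieved by moving the foliation with a diffeomorphism. After that, a diagonal linear map presses the Gauss image onto a set of dimension $n-1$. For arbitrary maps, the idea of reducing area by deforming onto a skeleton goes back to White \cite{white}. Here we have to preserve integrability, and for that we use a logarithmic cut-off of an isotopy, as in the local flexibility lemma of Gromov and of B\"ar and Hanke \cite{gromov,bh}, followed by Gromov's convex integration \cite[Sect.~2.4]{gromov}.

The paper has four more sections. Section~\ref{sec:prelim} fixes notation and collects facts about Schubert cells. In Section~\ref{sec:conformal} we study the conformal degeneration. In Section~\ref{sec:gauss} we construct foliations whose Gauss maps have small area. The results on Hopf fibrations are proved in Section~\ref{sec:hopf}.

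\section{Preliminaries}
\label{sec:prelim}

Throughout the paper foliations are smooth, with dimension $k\geq1$ and codimension $m=n-k\geq 2$. We write $\sigma_n$ for the volume of the unit sphere $\sph^n$.

\subsection{The volume of a foliation}

Let $\fol$ be a foliation of a Riemannian manifold $(N,g)$, with tangent distribution $V$. Denote by $X^\top$ and $X^\perp$ the components of a vector $X$ in $V$ and $V^\perp$. Define $M(X)\in\Hom(V,V^\perp)$ by $M(X)v:=(\nabla_Xv)^\perp$, and give $\Hom(V,V^\perp)$ the Hilbert--Schmidt norm. The volume of the section $V$ for the Sasaki metric of the Grassmann bundle is
\[
\Vol(\fol):=\int_N\sqrt{\det(\Id+M^*M)}\,dv_g.
\]
For a conformal metric $e^{2\phi}g$ the tensor $M$ becomes
\begin{equation}
\label{eq:conformal}
\widetilde M(X)v=M(X)v+\escpr{a,v}X^\perp-\escpr{X,v}\,b,\qquad a:=(\nabla\phi)^\top,\quad b:=(\nabla\phi)^\perp,
\end{equation}
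and the integrand becomes $\det(e^{2\phi}\Id+\widetilde M^*\widetilde M)^{1/2}\,dv_g$. Here gradients, products and adjoints refer to $g$.

A Hopf fibration $\hopf$ of $\sph^n$ is a Riemannian submersion with totally geodesic fibers, and it is preserved by a transitive group of isometries. It satisfies $M(X)v=J_vX^\perp$, where $J_v$ is a skew-symmetric endomorphism of $V^\perp$ with $J_v^2=-|v|^2\Id$. Hence
\begin{equation}
\label{eq:hopfvol}
\Vol(\hopf)=(k+1)^{m/2}\,\sigma_n.
\end{equation}

\subsection{Gauss maps}

We identify $\sph^n$ with $\rr^n\cup\{p\}$ by stereographic projection. We use the coordinate $x\in\rr^n$, and also $y=x/|x|^2$ around $p$. The round metric is $4(1+|x|^2)^{-2}|dx|^2$, and it has the same expression in terms of $y$.

Let $G$ be the Grassmannian of $k$-planes in $\rr^n$, with the Hilbert--Schmidt metric on $T_VG=\Hom(V,V^\perp)$ and the associated distance $d$. A \emph{plane field} is a smooth map $\ga:\rr^n\to G$. The \emph{Gauss map} of a foliation of $\sph^n$ is its tangent plane field in the coordinate $x$. The \emph{area} of a $C^1$ map $h$ from an $n$-manifold into $G$ is
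\[
\area(h):=\int|\Lambda^ndh|.
\]
It does not depend on the parameterization.

Let $\diff$ be the group of diffeomorphisms of $\rr^n$ joined to the identity by a compactly supported isotopy. For $\Phi\in\diff$ we put
\[
\ga^\Phi(x):=D\Phi(x)\,\ga(x).
\]
If $\ga$ is the Gauss map of $\fol$, then $\ga^\Phi\circ\Phi^{-1}$ is the Gauss map of $\Phi(\fol)$. We will use that a local diffeomorphism of $\rr^n$ which is the identity outside a compact set is a covering, and so a diffeomorphism.

Let $e_1,\dots,e_n$ be the standard basis and $V_0:=\operatorname{span}(e_{m+1},\dots,e_n)$. The \emph{parallel foliation} $\pp$ of $\sph^n\setminus\{x=0\}$ consists of the planes parallel to $V_0$ in the coordinate $y$. Its Gauss map is $x\mapsto R_xV_0$, where $R_x$ is the reflection in $x^\perp$. This map takes values in the compact algebraic set
\[
\refl:=\{V\in G\,;\,\dim(V\cap V_0)\geq k-1\},
\]
whose dimension is $(k-1)+m=n-1$.

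\subsection{Schubert cells}

Put $E_j:=\operatorname{span}(e_1,\dots,e_j)$. The \emph{jump set} of a subspace $V\subset\rr^n$ is $I(V):=\{j\,;\,V\cap E_j\neq V\cap E_{j-1}\}$. The subspaces with a given jump set $I$ form a Schubert cell, whose codimension in the corresponding Grassmannian is
\[
c(I):=\#\{(a,b)\,;\,a\in I,\ b\notin I,\ a<b\},
\]
see \cite[\S6]{ms}. We write $c(V):=c(I(V))$. The set
\[
\Sg:=\{V\in G\,;\,c(V)\geq n\}
\]
is closed, and it is a finite union of submanifolds of codimension at least $n$. Finally, let $A_\tau:=\operatorname{diag}(\tau,\tau^2,\dots,\tau^n)$ for $\tau\geq1$. Note that $A_\tau\refl=\refl$.

\begin{lemma}
\label{lem:schubert}
The following facts hold:
\begin{itemize}
\item[(i)] $\refl\cap\Sg=\emptyset$.
\item[(ii)] If $\dim S=k-1$ and $c(S)\leq n$, then $S+\rr z\in G\setminus\Sg$ for all $z\in\rr^n$ outside a subspace of codimension two.
\item[(iii)] There is a compact algebraic set $Z\subset G$ of dimension less than $n$ such that $\max_{V\in\cc}d(A_\tau V,Z)\to0$ as $\tau\to\infty$, for any compact set $\cc\subset G\setminus\Sg$.
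\end{itemize}
\end{lemma}

\begin{proof}
If $V\in\refl$ then at least $k-1$ elements of $I(V)$ are greater than $m$. So there is at most one jump $a\leq m$ and at most one non-jump $b>m$. This gives $c(V)\leq m+k-1$, which is (i).

To prove (ii), put $I:=I(S)$ and let $q<q'$ be the two largest of the $m+1$ indices outside $I$. The subspace $S+E_{q-1}$ has codimension two. For $z$ outside it, the least $j$ with $z\in S+E_j$ is $q$ or $q'$, and $I(S+\rr z)=I\cup\{j\}$. Hence
\[
c(S+\rr z)\leq c(I)-r+1,\qquad\text{where } r:=\#\{a\in I\,;\,a<q\}.
\]
If $r\geq2$ this is at most $n-1$. If $r\leq1$ we use that $c(I)\leq r(m+1)+(k-1-r)$, and we get $c(S+\rr z)\leq r(m-1)+k\leq n-1$.

For (iii), let $Z$ be the union, over all $I$ with $\#I=k$ and $c(I)<n$, of the opposite Schubert varieties
\[
Z_I:=\{V'\in G\,;\,\dim(V'\cap E_j^\perp)\geq\#\{a\in I\,;\,a>j\}\text{ for all }j\}.
\]
Recall that $\dim Z_I=c(I)$. Suppose that $V_i\to V\notin\Sg$, $\tau_i\to\infty$ and $A_{\tau_i}V_i\to V'$. Given $j$, choose a complement $T$ of $V\cap E_j$ in $V$, and subspaces $T_i\subset V_i$ converging to $T$. The angle between $T_i$ and $E_j$ is bounded away from zero. Moreover, $A_\tau$ stretches $E_j$ by at most $\tau^j$ and $E_j^\perp$ by at least $\tau^{j+1}$. So any limit of $A_{\tau_i}T_i$ lies in $V'\cap E_j^\perp$. Thus $V'\in Z_{I(V)}$, and (iii) follows by compactness.
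\end{proof}

\section{Conformal degeneration}
\label{sec:conformal}

In this section we bound the volume of a foliation after a strong conformal dilation, and we compute the two terms of the bound. We denote by $\Vol_*(\fol)$ the infimum of $\Vol(\Psi(\fol))$ over all diffeomorphisms $\Psi$ of $\sph^n$ isotopic to the identity.

\begin{proposition}
\label{prop:bubble}
If $\fol$ is a foliation of $\sph^n$ with Gauss map $\ga$, then
\[
\Vol_*(\fol)\leq\Vol(\pp)+\area(\ga).
\]
\end{proposition}

\begin{proof}
Let $\beta$ be the tangent plane field of $\fol$ in the coordinate $y$. After a rotation we can suppose that $\beta(0)=V_0$. Since $\ga(x)=R_x\,\beta(x/|x|^2)$, we have $|d\ga|\leq C/|x|$ on $\rr^n$.

Let $\fol_\eps$ be the image of $\fol$ under $x\mapsto\eps x$, and fix $\delta\in(0,1)$. In the region $|y|\leq1/\delta$ the plane field of $\fol_\eps$ is $\beta(\eps y)$, which converges smoothly to $V_0$ as $\eps\to0$. So this region contributes at most $\Vol(\pp)+o(1)$.

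In the region $|x|\leq\delta$ the plane field is $\ga_\eps(x):=\ga(x/\eps)$, and $|d\ga_\eps|\leq C/|x|$. The Sasaki metric on $\rr^n\times G$ agrees with the product metric $4|dx|^2+g_G$ along $x=0$, where the Christoffel symbols vanish. Hence this region contributes at most
\[
(1+C\delta)\sum_{j=0}^n2^{n-j}\int_{|x|\leq\delta}|\Lambda^jd\ga_\eps|\,dx\leq(1+C\delta)\,\big(\area(\ga)+C\delta\big),
\]
with constants independent of $\eps$ and $\delta$. We let $\eps\to0$ and then $\delta\to0$.
\end{proof}

Let $z=(z_0,z',z'')\in\rr\times\rr^k\times\rr^m$ be uniformly distributed on the unit sphere. The variables $u:=z_0^2+|z'|^2$ and $s:=z_0^2/u$ are independent. They have beta distributions with parameters $(\frac{k+1}{2},\frac m2)$ and $(\frac12,\frac k2)$, respectively. We write $\ee$ for the mean value.

\begin{proposition}
\label{prop:formulas}
We have
\begin{equation}
\label{eq:volp}
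\Vol(\pp)=2^{n-1}\sigma_n\,\ee\big[u^{(m-1)/2}\,(1-u+us)^{(k-1)/2}\big].
\end{equation}
Moreover, the Gauss map $\ga$ of the Hopf fibration with $(k,m)=(7,8)$ satisfies
\begin{equation}
\label{eq:octo}
\area(\ga)=2^{14}\sqrt6\,\sigma_{15}\,\ee\big[(u(1-u))^{7/2}\big]\,\ee\big[(1+6s)^{1/2}(1+5s)^3\big].
\end{equation}
\end{proposition}

\begin{proof}
For $\pp$ we apply \eqref{eq:conformal} with $g=|dy|^2$, $M=0$ and $e^\phi=2/(1+|y|^2)$. The diagonal blocks of $\widetilde M^*\widetilde M$ are $|b|^2\Id$ on $V$ and $|a|^2\Id$ on $V^\perp$, and the off-diagonal block is $v\mapsto-\escpr{a,v}b$. Thus
\[
\det(e^{2\phi}\Id+\widetilde M^*\widetilde M)=e^{2\phi}\,(e^{2\phi}+|a|^2+|b|^2)\,(e^{2\phi}+|a|^2)^{m-1}\,(e^{2\phi}+|b|^2)^{k-1}.
\]
Write $y=y'+y''$ with $y'\in V_0$ and $y''\in V_0^\perp$. As $\nabla\phi=-e^\phi y$, we get
\begin{equation}
\label{eq:integral}
\Vol(\pp)=2^n\int_{\rr^n}\frac{\sqrt{q(y)}}{(1+|y|^2)^n}\,dy,
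\end{equation}
where $q(y)=(1+|y|^2)(1+|y'|^2)^{m-1}(1+|y''|^2)^{k-1}$. The map $z=(1,y',y'')/\sqrt{1+|y|^2}$ parameterizes a hemisphere, with volume element $(1+|y|^2)^{-(n+1)/2}dy$. This change of variables gives \eqref{eq:volp}.

For the Hopf fibration we take as $g$ the round metric on $\sph^n\subset\rr^{n+1}$. The flat metric $|dx|^2$ corresponds to $e^{\phi(w)}=1/(1-\escpr{w,p})$, and $\area(\ga)=\int\det(\widetilde M^*\widetilde M)^{1/2}dv_g$. Now the diagonal blocks are $|b|^2\Id$ on $V$ and $h\Id$ on $V^\perp$, where $h:=k+|a|^2$. The off-diagonal block sends $v$ to $J_vb-\escpr{a,v}b$, whose squared norm is $|b|^2(|v|^2+\escpr{a,v}^2)$. By taking the Schur complement,
\begin{equation}
\label{eq:schur}
\det(\widetilde M^*\widetilde M)=h^m|b|^{2k}\det\Big(\Id_V-\frac{\Id_V+a\otimes a}{h}\Big)=(k-1)\,h^{m-k}(h-1)^{k-1}|b|^{2k}.
\end{equation}
By homogeneity $\area(\ga)$ does not depend on the pole $p$. So, by Fubini's theorem, we can fix $w$ and integrate in $p$ instead. For fixed $w$, the vector $\nabla\phi(w)=a+b$ is the stereographic image of $p$ from the pole $w$. Therefore $\area(\ga)$ equals the right side of \eqref{eq:integral} with $q(y)=6\,(7+|y'|^2)(6+|y'|^2)^6|y''|^{14}$. The same change of variables gives \eqref{eq:octo}.
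\end{proof}

\section{Gauss maps of small area}
\label{sec:gauss}

Here we remove the term $\area(\ga)$ from Proposition~\ref{prop:bubble} when the tangent bundle of the foliation is trivial. We assume that $m\geq3$ in the whole section. The first task is to move a plane field off $\Sg$ by a diffeomorphism. Large rotations of the planes will be made near points and curves, by means of the next lemma.

\begin{lemma}
\label{lem:rotation}
Let $\ga$ be a plane field, and let $K\subset\rr^n$ be either a finite set or a finite disjoint union of segments nowhere tangent to $\ga$. Let $\Phi_0\in\diff$, and let $\ga_t:\rr^n\to G$, $t\in[0,1]$, be a homotopy with $\sup d(\ga^{\Phi_0},\ga_0)<\eps$, where $\eps$ is less than the injectivity radius of $G$. Then there are $\Phi\in\diff$ and a smooth compactly supported function $\chi:\rr^n\to[0,1]$, equal to $1$ near $K$, such that
\[
\sup_x\, d\big(\ga^\Phi(x),\ga_{\chi(x)}(x)\big)<\eps.
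\]
\end{lemma}

\begin{proof}
By pushing everything forward with $\Phi_0$ we can suppose that $\Phi_0$ is the identity, at the price of replacing the segments with smooth arcs. Choose a smooth homotopy $\beta_t:K\to G$ with $\beta_0=\ga|_K$ and $d(\beta_t,\ga_t)<\eps$ on $K$. The planes containing a given line have codimension $m\geq3$ in $G$. So we can arrange, by general position, that $\beta_t(x)\cap T_xK=\{0\}$ for all $(x,t)\in K\times[0,1]$.

Let $Y_t(x)$ be the endomorphism of $\rr^n$ that equals $\dot\beta_t(x)\in\Hom(\beta_t(x),\beta_t(x)^\perp)$ on $\beta_t(x)$, and vanishes on $T_xK$ and on $(\beta_t(x)+T_xK)^\perp$. Since $Y_t$ vanishes on $TK$, there is a compactly supported time-dependent vector field which is zero on $K$ and has derivative $Y_t$ there. Its flow $\Psi_t$ fixes $K$ pointwise, and $D\Psi_t\,\ga=\beta_t$ on $K$.

Given $\eta>0$, take a logarithmic cut-off function $\chi$ equal to $1$ near $K$, supported in the $\eta$-neighborhood of $K$, and with $|\nabla\chi|\leq\eta/\dist(\cdot,K)$. Define $\Phi(x):=\Psi_{\chi(x)}(x)$. From $|\ptl_t\Psi_t(x)|\leq C\dist(x,K)$ we obtain
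\[
\big|D\Phi(x)-(D\Psi_t)(x)|_{t=\chi(x)}\big|\leq C\eta.
\]
For small $\eta$ it follows that $\Phi$ is a diffeomorphism. The same holds with $\lambda\chi$ in place of $\chi$ for all $\lambda\in[0,1]$, so that $\Phi\in\diff$. On the support of $\chi$, the distance from $\ga^\Phi(x)$ to $\beta_{\chi(x)}(\bar x)$, where $\bar x\in K$ is nearest to $x$, tends to zero uniformly as $\eta\to0$. Elsewhere $\ga^\Phi=\ga$. This proves the claim.
\end{proof}

Small corrections will be made by convex integration. We need its fundamental lemma, see \cite[Sect.~2.4]{gromov} and, for this form of the statement, \cite{dmn}:

\smallskip
\noindent$(*)$ \emph{Let $D\subset\rr^n$ be a closed ball and $\Omega\subset D\times\rr^n$ a relatively open set with slices $\Omega_x$. Let $\alpha,\beta:D\to\rr^n$ be smooth maps that agree near $\ptl D$. Suppose that, for all $x$, we have $\beta(x)\in\Omega_x$, and $\alpha(x)$ lies in the convex hull of the component of $\Omega_x$ containing $\beta(x)$. Then there is a smooth map $\ell:D\times\rr/\mathbb{Z}\to\rr^n$ such that $\ell(x,\cdot)$ is a loop in $\Omega_x$ with mean value $\alpha(x)$, and this loop is constant for $x$ near $\ptl D$.}

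\begin{lemma}
\label{lem:convex}
Let $B_i$ be the open ball of center $e_i$ and radius $1/(2n)$. Let $\ga$ be a plane field, and let $F:\rr^n\to\GL_n$ be a smooth map, equal to $\Id$ outside a compact set, whose columns satisfy $F_i\in B_i$. If $F\ga$ avoids $\Sg$, then there is $f\in\diff$ such that $\ga^f$ avoids $\Sg$.
\end{lemma}

\begin{proof}
We construct, by induction on $j=0,\dots,n$, smooth maps $f:\rr^n\to\rr^n$ and $F:\rr^n\to\GL_n$ such that:
\begin{itemize}
\item[(a)] $f(x)=x$ and $F=\Id$ outside a compact set,
\item[(b)] $\ptl_if$ and $F_i$ take values in $B_i$ for all $i$, and $F\ga$ avoids $\Sg$,
\item[(c)] $F_i=\ptl_if$ for $i\leq j$.
\end{itemize}
For $j=0$ we take $f(x)=x$ and the given $F$. For $j=n$ we have $F=Df$ and $\|Df-\Id\|<1/2$, so that $f\in\diff$ is the required map.

Suppose that $(f,F)$ has been found for $j-1$. Choose a closed ball $D$ whose interior contains the compact set in (a), and a cut-off function $\zeta$ equal to $1$ near $D$. We add $\zeta(x)Lx$ to $f$ and its derivative to $F$, where $L$ is a small matrix. This preserves (a)--(c), and $F=Df$ near $\ptl D$. On the set of $x\in D$ with $\ga(x)\not\subset e_j^\perp$ consider the $(k-1)$-plane
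\[
S_x:=F(x)\big(\ga(x)\cap e_j^\perp\big).
\]
For fixed $x$ the map $L\mapsto S_x$ is a submersion. By Sard's theorem we can choose $L$ so that $x\mapsto S_x$ misses all Schubert cells of codimension greater than $n$. That is, $c(S_x)\leq n$.

Let $F^z$ be the matrix obtained from $F$ by replacing the $j$-th column with $z$, and put
\[
\Omega:=\{(x,z)\in D\times B_j\,;\,F^z(x)\ga(x)\notin\Sg\}.
\]
This set is relatively open, and $F_j(x)\in\Omega_x$. If $\ga(x)\subset e_j^\perp$ then $\Omega_x=B_j$. Otherwise $F^z(x)\ga(x)=S_x+\rr(z+z_x)$ for a vector $z_x$ independent of $z$. By Lemma~\ref{lem:schubert}~(ii), the set $B_j\setminus\Omega_x$ is then contained in an affine subspace of codimension two. In both cases $\Omega_x$ is connected and its convex hull is $B_j$. So we can apply $(*)$ with $\alpha=\ptl_jf$ and $\beta=F_j$. For large $\lambda$ define
\[
\tilde f(x):=f(x)+\frac1\lambda\int_0^{\lambda x_j}\big(\ell(x,\theta)-\ptl_jf(x)\big)\,d\theta
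\]
on $D$, and $\tilde f:=f$ elsewhere. The integral is periodic in its upper limit. Hence, uniformly on $D$,
\[
\ptl_j\tilde f(x)=\ell(x,\lambda x_j)+O(1/\lambda),\qquad\ptl_i\tilde f=\ptl_if+O(1/\lambda)\quad\text{for }i\neq j.
\]
Let $\widetilde F$ have columns $\ptl_i\tilde f$ for $i\leq j$ and $F_i$ for $i>j$. Then $\widetilde F(x)=F^{\ell(x,\lambda x_j)}(x)+O(1/\lambda)$ on $D$. The pairs $(x,\ell(x,\theta))$ form a compact subset of $\Omega$. So $(\tilde f,\widetilde F)$ satisfies (a)--(c) for $j$ when $\lambda$ is large.
\end{proof}

The two lemmas can be combined because $\Sg$ has codimension at least $n$: the encounters of a homotopy with $\Sg$ can be confined to a neighborhood of a one-dimensional complex.

\begin{proposition}
\label{prop:avoid}
Let $\ga$ be a plane field. Suppose that there is a homotopy $\ga_t$, independent of $t$ outside a compact set, such that $\ga_0=\ga$ and $\ga_1$ takes values in a compact subset of $G\setminus\Sg$. Then there is $\Phi\in\diff$ such that $\ga^\Phi$ avoids $\Sg$.
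\end{proposition}

\begin{proof}
We can assume that the homotopy is smooth, and independent of $t$ outside a closed cube $Q$ centered at the origin. Fix a small $\eps>0$. Take a fine cubical lattice, with $1$-skeleton $K_\infty$, and let $K$ be the union of the edges that meet $2Q$. After moving the lattice by a generic affine map close to the identity, no edge of $K$ is tangent to $\ga$ at any point. Let $K^*$ be the $(n-2)$-skeleton of the dual lattice. There is a retraction $r_0:\rr^n\setminus K_\infty\to K^*$ that moves points by at most the diameter of a cell. We take the lattice so fine that this diameter is much smaller than the side of $Q$, and that the maps $\ga_t$ oscillate less than $\eps/2$ on subsets of $4Q$ of this diameter.

The set $K^*\times[0,1]$ has dimension $n-1$. So, after an arbitrarily small and compactly supported perturbation of the homotopy, we have
\begin{equation}
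\label{eq:generic}
\ga_t(x)\notin\Sg\quad\text{whenever }t=1,\text{ or }x\in K^*,\text{ or }x\notin Q.
\end{equation}
We keep $\sup d(\ga,\ga_0)$ and the above oscillation less than $\eps$.

Apply Lemma~\ref{lem:rotation} to the set of vertices of $K$, obtaining $\Phi_0$ and $\chi_0$. Remove from $K$ small open balls around the vertices on which $\chi_0=1$. Apply the lemma again to the remaining segments, with the diffeomorphism $\Phi_0$ and the homotopy $\ga_{\chi_0+t(1-\chi_0)}$. We obtain $\Phi_1\in\diff$ and a compactly supported function $\chi$, equal to $1$ near $K$, with $d(\ga^{\Phi_1}(x),\ga_{\chi(x)}(x))<\eps$ for all $x$.

The open set $O:=\operatorname{int}\{\chi=1\}\cup(\rr^n\setminus2Q)$ contains $K_\infty$. Choose a continuous function $\mu:\rr^n\to[0,1]$ that vanishes outside $O$, and equals $1$ near $K_\infty$ and outside $3Q$. Define
\[
r(x):=\mu(x)\,x+(1-\mu(x))\,r_0(x),\qquad\ga'(x):=\ga_{\chi(x)}(r(x)).
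\]
At each point we have $\chi(x)=1$, or $r(x)\in K^*$, or $r(x)\notin Q$. So $\ga'$ avoids $\Sg$ by \eqref{eq:generic}. Moreover $d(\ga',\ga^{\Phi_1})<2\eps$, and $\ga'=\ga^{\Phi_1}$ outside a compact set. We smooth $\ga'$ while keeping these properties.

Let $P$ and $P'$ be the orthogonal projections onto $\ga^{\Phi_1}$ and $\ga'$. The matrix $F:=\Id+(P'-P)P$ maps $\ga^{\Phi_1}$ onto $\ga'$, and $|F-\Id|\leq C\eps$ with $C=C(n)$. If $\eps$ is small, Lemma~\ref{lem:convex} applies to $\ga^{\Phi_1}\circ\Phi_1^{-1}$ and $F\circ\Phi_1^{-1}$. It gives $f\in\diff$, and we take $\Phi:=f\circ\Phi_1$.
\end{proof}

The second task is to make the area small once $\Sg$ is avoided.

\begin{proposition}
\label{prop:collapse}
Let $\ga$ be a plane field that avoids $\Sg$, with $\ga(x)=R_xV_0$ outside a ball $D$. Then $\inf_{\Phi\in\diff}\area(\ga^\Phi)=0$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $h_\lambda$ be a semialgebraic family of $C^1$ maps from a semialgebraic $n$-manifold into a compact subset of $G\setminus\Sg$. Then
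\begin{equation}
\label{eq:semialg}
\lim_{\tau\to\infty}\,\sup_\lambda\,\area(A_\tau h_\lambda)=0.
\end{equation}
Indeed, embed $G$ in a Euclidean space by means of orthogonal projections. Up to a constant, $\area(A_\tau h_\lambda)$ is bounded by the sum of the integrals of the absolute Jacobians of the maps $\pi\circ A_\tau h_\lambda$, where $\pi$ runs over the projections onto coordinate $n$-planes. The number of isolated points in the fibers of these maps is bounded independently of $\tau$ and $\lambda$, by uniform finiteness in semialgebraic families \cite[Ch.~3]{vdd}. By Lemma~\ref{lem:schubert}~(iii) their images lie in shrinking neighborhoods of the compact null set $\pi(Z)$. So \eqref{eq:semialg} follows from the area formula.

Any compact set $\cc\subset G\setminus\Sg$ can be covered by finitely many closed boxes, disjoint from $\Sg$, in the standard affine charts of $G$. We apply \eqref{eq:semialg} to the $n$-dimensional coordinate slices of these boxes. By Fubini's theorem,
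\begin{equation}
\label{eq:mean}
\lim_{\tau\to\infty}\int_\cc\|\Lambda^ndA_\tau\|\,dv_G=0,
\end{equation}
where $A_\tau$ is regarded as a diffeomorphism of $G$.

The image of $\ga$ is compact. Choose a closed ball $B\subset\GL_n$ centered at $\Id$ so small that $\cc:=B\ga(\rr^n)$ is disjoint from $\Sg$. The maps $T\mapsto TV$ are submersions from $\GL_n$ onto $G$. So they send the Lebesgue measure of $B$ to measures whose densities are bounded uniformly in $V$. Since $d\ga$ has rank less than $n$ outside $D$, we get
\[
\int_B\area(A_\tau T\ga)\,dT\leq C\int_D\int_B\|\Lambda^ndA_\tau\|(T\ga(x))\,dT\,dx\leq C'\int_\cc\|\Lambda^ndA_\tau\|\,dv_G.
\]
Let $\eps>0$. By \eqref{eq:mean} and \eqref{eq:semialg} we can fix $\tau$ and $T\in B$ such that both $A_\tau T\ga$ and the map
\[
[0,1]\times\sph^{n-1}\ni(t,\nu)\mapsto A_\tau\big(\Id+t(T-\Id)\big)R_\nu V_0
\]
have area less than $\eps$.

It remains to cut off the linear map $A_\tau T$. Let $U:\rr\to\GL_n$ be a smooth path with $U(t)=A_\tau T$ for $t\leq1$ and $U(t)=\Id$ for $t\geq2$. We choose it to run monotonically along the segment from $A_\tau T$ to $A_\tau$, and then along the matrices $A_{\tau'}$ with $\tau\geq\tau'\geq1$. The map $h(t,\nu):=U(t)R_\nu V_0$ on $[1,2]\times\sph^{n-1}$ has area less than $\eps$, because on the second part of the path it takes values in $\refl$. Define
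\[
\Phi_\lambda(x):=U(\lambda^{-1}\log|x|)\,x,\qquad\Phi_\lambda(0):=0.
\]
At $x=e^{\lambda t}\nu$ we have $D\Phi_\lambda=U(t)+\lambda^{-1}(U'(t)\nu)\otimes\nu$. So $\Phi_\lambda$ is a diffeomorphism for large $\lambda$. Replacing $U(t)$ with $U(t+t_0)$ near the origin and elsewhere with $U(t+t_0(2-\kappa(t)))$, where $t_0\in[0,1]$, is one way to move it; a simpler isotopy to the identity is obtained as follows. Write $U(t)=\widehat U(\kappa(t))$, where $\widehat U:[0,1]\to\GL_n$ is smooth with $\widehat U(0)=\Id$, and $\kappa:\rr\to[0,1]$ is smooth with $\kappa=1$ for $t\leq1$ and $\kappa=0$ for $t\geq2$, as we may by choosing $U$ in this form. The maps associated to $\widehat U(t_0\kappa(t))$, $t_0\in[0,1]$, are diffeomorphisms for large $\lambda$ by the same computation. Hence $\Phi_\lambda\in\diff$.

In the coordinates $(t,\nu)\in[1,2]\times\sph^{n-1}$, the maps $\ga^{\Phi_\lambda}$ converge to $h$ in $C^1$ as $\lambda\to\infty$. For $|x|\leq e^\lambda$ they equal $A_\tau T\ga$, and for $|x|\geq e^{2\lambda}$ they take values in $\refl$. Therefore $\area(\ga^{\Phi_\lambda})<2\eps$ for large $\lambda$.
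\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{th:parallel}
Let $\fol$ be a $k$-dimensional foliation of $\sph^n$ with trivial tangent bundle and codimension $m\geq\max\{k,3\}$. Then $\Vol_*(\fol)\leq\Vol(\pp)$.
\end{theorem}

\begin{proof}
An orientation-preserving foliated chart at $p$, restricted to a small closed ball, extends to a diffeomorphism of $\sph^n$ isotopic to the identity. So we can suppose that $\fol=\pp$ near $p$. We can also choose a global frame of $T\fol$ that equals $(e_{m+1},\dots,e_n)$ in the coordinate $y$ near $p$. We write this frame in the coordinate $x$ and orthonormalize it. This gives a lift of the Gauss map $\ga$ to the Stiefel manifold $V_k(\rr^n)$, equal to $R_x(e_{m+1},\dots,e_n)$ for large $|x|$.

The frames $R_x(e_{m+1},\dots,e_n)$, $x\neq0$, form the stunted projective space $\mathbb{RP}^{n-1}/\mathbb{RP}^{m-1}$. The manifold $V_k(\rr^n)$ is obtained from this subspace by attaching cells of dimension at least $2m+1$, see \cite[Sect.~3.D]{hatcher}. Since $n\leq2m$, cellular approximation deforms the lift into this subspace without changing it outside a ball. By projecting to $G$ we deform $\ga$ into $\refl$, which is disjoint from $\Sg$ by Lemma~\ref{lem:schubert}~(i).

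Now Propositions~\ref{prop:avoid} and \ref{prop:collapse} produce foliations isotopic to $\fol$ whose Gauss maps have arbitrarily small area. We finish by applying Proposition~\ref{prop:bubble} to them.
\end{proof}

\section{The volume of Hopf fibrations}
\label{sec:hopf}

In this section we compare the previous bounds with \eqref{eq:hopfvol}. After that, we use a calibration to see that for $k=3$ they have the right order of magnitude.

\begin{theorem}
\label{th:main}
A Hopf fibration $\hopf$ of $\sph^n$ with $k$-dimensional fibers, $1\leq k<n$, minimizes volume among the $k$-dimensional foliations of $\sph^n$ if and only if $n=3$. In all other cases $\Vol_*(\hopf)<\Vol(\hopf)$. In particular,
\begin{align*}
\Vol_*(\hopf)&\leq\tfrac{2944}{231}\,\sigma_7<16\,\sigma_7=\Vol(\hopf)&&\text{for }\sph^7\to\sph^4,\\
\Vol_*(\hopf)&<3620\,\sigma_{15}<4096\,\sigma_{15}=\Vol(\hopf)&&\text{for }\sph^{15}\to\sph^8.
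\end{align*}
\end{theorem}

\begin{proof}
The case $n=3$ is the theorem of Gluck and Ziller \cite{gz}. Suppose that $n>3$ and $k\in\{1,3\}$. The fibers are the orbits of a free group action, so that $T\hopf$ is trivial. As $m\geq4$, Theorem~\ref{th:parallel} gives $\Vol_*(\hopf)\leq\Vol(\pp)$. For fixed $k$ put
\[
b_n:=2^{n-1}\,\ee\big[u^{(m-1)/2}\big]=2^{n-1}\,\frac{\mathrm B(\frac n2,\frac m2)}{\mathrm B(\frac{k+1}2,\frac m2)},
\]
where $\mathrm B$ is the beta function. Then
\begin{equation}
\label{eq:ratio}
\frac{b_{n+2}}{b_n}=\frac{4n(n+1)}{(2n-k)(2n-k+2)}<2\qquad\text{for }n\geq5.
\end{equation}
If $k=1$ then $\Vol(\pp)=b_n\sigma_n$ by \eqref{eq:volp}, and $b_5=128/35<4$. So $b_n<2^{(n-1)/2}$ for all odd $n\geq5$, as required. If $k=3$ then $\ee[s]=1/4$ and $b_7=512/21$. Hence \eqref{eq:volp} gives
\begin{equation}
\label{eq:three}
\frac{\Vol(\pp)}{\sigma_n}=\frac{5n-12}{8n-12}\,b_n<\frac58\,b_n\leq\frac{320}{21}\,2^{(n-7)/2}<2^{n-3}=\frac{\Vol(\hopf)}{\sigma_n}.
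\end{equation}
For $n=7$ the left side equals $2944/231$.

Now let $(k,n)=(7,15)$. In this case
\[
\ee[u^3]=\tfrac16,\qquad\ee[(u(1-u))^3]=\tfrac5{429},\qquad\ee[(u(1-u))^4]=\tfrac7{2574},
\]
and the first four moments of $s$ are $\frac18$, $\frac3{80}$, $\frac1{64}$ and $\frac1{128}$. By convexity $(1-u+us)^3\leq(1-s)(1-u)^3+s$. Since $u^{7/2}\leq u^3$, equation \eqref{eq:volp} yields
\[
\frac{\Vol(\pp)}{\sigma_{15}}\leq2^{14}\Big(\frac78\cdot\frac5{429}+\frac18\cdot\frac16\Big)<510.
\]
We also have $\ee[(1+5s)^3]=489/64$ and $\ee[(1+6s)(1+5s)^3]=789/32$. We apply the Cauchy--Schwarz inequality to both mean values in \eqref{eq:octo}, and obtain
\[
\frac{\area(\ga)}{\sigma_{15}}\leq2^{14}\Big(6\cdot\frac5{429}\cdot\frac7{2574}\cdot\frac{489}{64}\cdot\frac{789}{32}\Big)^{1/2}<3110.
\]
By Proposition~\ref{prop:bubble} we conclude that $\Vol_*(\hopf)<3620\,\sigma_{15}$.
\end{proof}

In the next result the new part is the upper bound. The lower bound follows the method of \cite{gz,bj}. We include a short proof of it, without looking for the best constant.

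\begin{theorem}
\label{th:order}
Let $n=4l+3$ with $l\geq1$, and let $v_n$ be the infimum of the volume among the three-dimensional foliations of $\sph^n$. Then
\[
\tfrac45\,\sigma_{n-3}\leq v_n\leq19\,\sigma_{n-3}.
\]
So $v_n/\sigma_n$ is comparable to $n^{3/2}$, whereas $\Vol(\hopf)/\sigma_n=2^{n-3}$.
\end{theorem}

\begin{proof}
By \eqref{eq:ratio} and the identity $\sigma_{j+2}=2\pi\sigma_j/(j+1)$, the quantity $b_n\sigma_n/\sigma_{n-3}$ is multiplied by $(4n^2-8n)/(4n^2-8n+3)<1$ when $n$ increases by two. As $\sigma_7/\sigma_4=\pi^2/8$, we deduce from Theorem~\ref{th:parallel} and \eqref{eq:three} that $v_n\leq\frac{40}{21}\pi^2\sigma_{n-3}<19\,\sigma_{n-3}$.

For the lower bound, we orient the foliation and regard it as a section of the bundle $\mathcal E:=\SO(n+1)/(\SO(3)\times\SO(m))$ of oriented tangent $3$-planes. Use orthonormal frames $(f_0,\dots,f_n)$ of $\rr^{n+1}$, where $f_0$ is the base point and $f_1,f_2,f_3$ span the plane, and put $\omega_{AB}:=\escpr{df_A,f_B}$. The forms $\omega_{0i}$ and $\omega_{a\alpha}$, with $1\leq i\leq3$ and $0\leq a\leq3<\alpha$, are an orthonormal coframe of the Sasaki metric. Let $W:=\operatorname{span}(f_0,\dots,f_3)$. Up to sign, Chern's transgression of the Euler form $e(W)$ is
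\[
\Pi:=\frac1{2\pi^2}\Big(\omega_{01}\wedge\omega_{02}\wedge\omega_{03}+\frac12\sum_{(i,j,h)}\omega_{0i}\wedge\sum_\alpha\omega_{j\alpha}\wedge\omega_{h\alpha}\Big),
\]
where $(i,j,h)$ runs over the cyclic permutations of $(1,2,3)$. Consider the $n$-form $\Theta:=\Pi\wedge e(W^\perp)$. Its differential is $\pm\,e(W)\wedge e(W^\perp)$. This form comes from the Grassmannian of oriented $4$-planes, where it is exact and invariant. Invariant forms on a compact symmetric space are harmonic, so it vanishes. Thus $\Theta$ is closed.

Two sections of $\mathcal E$ differ in $\pi_n(\mathcal E)$ by a sphere contained in a fiber, and $\Pi$ vanishes on the fibers. Hence $\Theta$ has the same integral over all sections. On the Hopf section this integral is $\pm1$, because $\Pi$ integrates to $\pm1$ on each leaf and $W^\perp$ has Euler number $\pm1$ over $\mathbb{HP}^l$. So $v_n$ is at least the reciprocal of the comass of $\Theta$.

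By Wirtinger's inequality the comass of $\Pi$ is at most $5/(4\pi^2)$. Let $\xi=(\xi_0,\dots,\xi_3)$ be a standard Gaussian vector. By Wick's formula,
\[
e(W^\perp)=\pm(2\pi)^{-m/2}\,\ee\Big[\bigwedge_\alpha\sum_a\xi_a\,\omega_{a\alpha}\Big].
\]
Restrict all forms to a tangent $n$-plane of $\mathcal E$. The simple $m$-form in brackets has norm at most $(q(\xi)/m)^{m/2}$, where $q(\xi):=\sum_\alpha|\sum_a\xi_a\omega_{a\alpha}|^2$ is a nonnegative quadratic form with trace at most $n$. By convexity,
\[
\ee[q^{m/2}]\leq n^{m/2}\,\ee[\xi_0^m]=n^{m/2}(2\pi)^{m/2}\,\frac2{\sigma_m}.
\]
Since $(n/m)^{m/2}\leq e^{3/2}$, the comass of $\Theta$ is at most $5e^{3/2}/(2\pi^2\sigma_m)<5/(4\sigma_m)$. This proves the theorem.
\end{proof}

\begin{remarks}
\label{re:final}
1. Small conformal deformations do not detect Theorem~\ref{th:main} for $\sph^7\to\sph^4$ or $\sph^{15}\to\sph^8$. Let $e^{2\phi}$ be the conformal factor of a M\"obius transformation close to the identity, and let $\delta$ be the mean value of $\phi^2$. Up to $o(\delta)$, the mean values of $\phi$, $|a|^2$ and $|b|^2$ are $-n\delta/2$, $k\delta$ and $m\delta$. By expanding $\det(e^{2\phi}\Id+\widetilde M^*\widetilde M)$ with the blocks found before \eqref{eq:schur}, we see that the volume of $\hopf$ is multiplied by
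\[
1+\frac{km\,(k+3-m)}{2(k+1)^2}\,\delta+o(\delta).
\]
The coefficient of $\delta$ is positive when $m=k+1$, just as for $\sph^3\to\sph^2$.

2. We have not determined the exact value of $v_n$, nor whether it is attained. In particular, we do not claim that the parallel foliation is optimal.
\end{remarks}

\end{document}
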